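# Hubble friction in ring-shaped Bose-Einstein condensates at arbitrary density: Finite-thickness and nonadiabatic corrections with controlled error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dynamics of azimuthal sound in an expanding or contracting ring condensate from the three-dimensional Gross-Pitaevskii equation, without the Thomas-Fermi approximation. The expansion parameter $\epsilon$ is the ratio of the width of the ring to its radius. The density, the shape of the symmetric transverse trap, and the ratio of the expansion rate to the phonon frequency are arbitrary. We obtain a nonlinear effective action that includes the curvature of the ring, its acceleration, and the inertia of its cross section, and we prove that its error is $O(\epsilon^4)$ for smooth flows. It gives the redshift and the Hubble friction through second order. At leading order, the friction coefficient is shown to be smaller than one in every trap and non-negative in every convex trap. The determinant of the phonon transfer matrix across a ramp is independent of the ramp profile to all orders. For the parameters of the most precise experiment, its second-order correction is too small, and has the wrong sign, to explain the reported anomaly in the friction.

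## I. INTRODUCTION

Phonons in a Bose-Einstein condensate propagate in an effective space-time that can be shaped in the laboratory [1]. A ring with a time-dependent radius $R$ is a simple analog of an expanding universe. In that system, Eckel *et al.* [2] observed the redshift of azimuthal phonons and an attenuation analogous to the Hubble friction, with rate $\Gamma_H=\gamma_H\dot R/R$. Gomez Llorente and Plata [3] combined a scaling solution with a Bogoliubov-de Gennes ansatz. They found $\gamma_H=1/2$ for a harmonic trap and $\gamma_H=4/7$ for a radially quartic one. Eckel and Jacobson [4] identified $\Gamma_H$ with the relative growth rate of the condensate volume. For power-law traps they obtained $\gamma_H=\alpha$, where the speed of sound scales as $R^{-\alpha/2}$. They also examined transverse-mode corrections and estimated the effect of inertial forces. Both studies treat infinitesimal waves on a Thomas-Fermi (TF) background. Quantum-pressure effects were estimated in Ref. [5] for transversally uniform perturbations.

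The subsequent measurement of Banik *et al.* [6] disagreed with this theory. It gave $\gamma_H=0.28(4)$ and $\alpha=0.47(1)$ for expansions, and $\gamma_H=0.36(3)$ and $\alpha=0.52(3)$ for contractions. Three possible causes were named: the thickness of the ring, the mixing with radial modes, and the large amplitude of the waves. We know of no calculation that includes these effects together with a controlled error.

Here we give such a calculation, valid from the quasi-one-dimensional regime to high densities. Several of its ingredients are known. One-dimensional hydrodynamics with the equation of state of the transverse ground state is a standard description of straight condensates [7,8]. The inertia of the cross section, familiar from shallow-water theory [9], has been included for them through a Gaussian ansatz [10]. A rigorous dimensional reduction is available when the interaction is weak compared with the transverse confinement [11]. Our error estimate adapts the factorization of Ref. [12] and the modulated-energy method [13]. The new results are the second-order theory of the moving ring with its error bound, the bounds on $\gamma_H$ beyond the TF regime, and the determinant law.

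Section II defines the model. In Sec. III, we construct the expansion and the effective action. The mode equation is derived in Sec. IV and used in Sec. V to characterize the redshift and the friction. Section VI deals with the determinant law and the experiment, and Sec. VII gives our conclusions. The error estimate is proved in the Appendix.

## II. THE MODEL SYSTEM

We set $\hbar=M=1$, with $M$ the atomic mass, and measure lengths in units of the transverse size of the trap. The condensate obeys the Gross-Pitaevskii (GP) equation

$$
i\partial_t\Psi=\left[-\tfrac12\nabla_{\rm 3D}^2+U(x,z)+\delta V+g|\Psi|^2\right]\Psi,\qquad g>0. \tag{1}
$$

Here $x$ is the radial distance from the moving central circle of the trap, and $\delta V$ is the azimuthal potential that imprints the phonons. We write $y=(x,z)$ and $\nabla=(\partial_x,\partial_z)$. The potential $U$ is smooth and even in $x$. We close the trap with hard walls at the boundary of a smooth, bounded, connected cross section $\Sigma$, also symmetric in $x$. The walls can be placed where the density is negligible.

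Let the central radius be $R(\epsilon t)/\epsilon$, the perturbation $\delta V(\theta,\epsilon t)$, and the number of atoms $2\pi\bar{\mathcal N}/\epsilon$. The functions $R>0$ and $\delta V$ are smooth. For $t\le0$, $R$ is constant, $\delta V=0$, and the condensate is in its ground state.

In this scaling the radial velocity may exceed the speed of sound, and the expansion rate may exceed the phonon frequency. The rate is small only compared with the transverse frequencies. This is the situation of Ref. [6], where the rate reached about 1.5 times the phonon frequency and the condensate followed the trap without radial oscillations.

From now on, $t$ stands for $\epsilon t$, and we define $H=\dot R/R$ and $r=R+\epsilon x$. Laboratory variables are recovered by setting $\epsilon=1$. The substitution $\Psi=r^{-1/2}\psi\exp[i\dot Rx+(i/2\epsilon)\int\dot R^2dt]$ gives, exactly,

$$
i\epsilon\,\partial_t\psi=\left[-\frac12\nabla^2-\frac{\epsilon^2}{2r^2}\partial_\theta^2+\mathcal U+\frac{g|\psi|^2}{r}\right]\psi,\qquad
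\mathcal U=U+\delta V+\epsilon\ddot Rx-\frac{\epsilon^2}{8r^2}. \tag{2}
$$

All our coefficients will be expressed through the transverse ground state $\phi$, the positive solution of

$$
\left(-\tfrac12\nabla^2+U+g\phi^2\right)\phi=\mu\phi,\qquad \phi|_{\partial\Sigma}=0. \tag{3}
$$

It exists and is unique for $\mu$ above the lowest linear eigenvalue [14]. We write $(f_1,f_2)=\int f_1f_2\,d^2y$ and define the line density $n=(\phi,\phi)$ and the average $\langle f\rangle=(\phi,f\phi)/n$. We also need

$$
L=-\tfrac12\nabla^2+U+3g\phi^2-\mu,\qquad h=\partial_\mu\ln\phi . \tag{4}
$$

The operator $L-2g\phi^2$ has the positive zero mode $\phi$, so $L$ is strictly positive and its inverse preserves positivity. Differentiating Eq. (3) gives $L(\phi h)=\phi$. Hence $h>0$ and $dn/d\mu=2n\langle h\rangle>0$. We can therefore use either $\mu$ or $n$ as the variable, and we set $c^2=n\,d\mu/dn$.

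## III. ANALYTICAL DESCRIPTION OF THE EVOLUTION OF THE CONDENSATE

### A. Expansion in the ring thickness

We write $\psi=Ae^{iS/\epsilon}$, $\varrho=A^2$, and $S=s(\theta,t)+\epsilon^2\sigma(y,\theta,t)$, with $\int\varrho\sigma\,d^2y=0$. Subscripts $t$, $\theta$, and $x$ denote derivatives. Equation (2) becomes

$$
\varrho_t+\partial_\theta\!\left(\varrho S_\theta/r^2\right)+\nabla\cdot(\varrho\nabla\sigma)=0, \tag{5}
$$

$$
S_t+\frac{S_\theta^2}{2r^2}+\frac{\epsilon^2}{2}|\nabla\sigma|^2+\mathcal U+\frac{g\varrho}{r}-\frac{\nabla^2A}{2A}-\frac{\epsilon^2A_{\theta\theta}}{2r^2A}=0. \tag{6}
$$

The measured quantity is the angular density $\mathcal N=\int\varrho\,d^2y$. We expand all fields in powers of $\epsilon$ and label the coefficients by $j=0,1,\dots$.

At order zero, Eq. (6) requires $A=\sqrt R\,\phi$, with $\phi$ evaluated at $n=\mathcal N_0/R$. Together with the integral of Eq. (5) over $\Sigma$, this gives

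$$
\partial_t\mathcal N_0+\partial_\theta(\mathcal N_0\Omega_0)=0,\qquad
\partial_ts_0+\tfrac12R^2\Omega_0^2+\mu(\mathcal N_0/R)+\delta V=0, \tag{7}
$$

where $\Omega_0=\partial_\theta s_0/R^2$. Equation (5) then determines $\sigma_0$.

For the higher orders we put $A=\sqrt R\,\phi\exp(\sum_{j\ge1}\epsilon^j\beta_j)$ and $D_0=\partial_t+\Omega_0\partial_\theta$. At order $j$, Eq. (6) reads $L(\phi\beta_j)=-\phi D_0s_j+\dots$, where the dots denote terms fixed by the lower orders. Thus $\beta_j=-hD_0s_j+\dots$. Integrating Eq. (5) over $\Sigma$ removes all transverse divergences and leaves

$$
\partial_t\mathcal N_j+\partial_\theta\!\left(\mathcal N_j\Omega_0+\frac{\mathcal N_0}{R^2}\partial_\theta s_j\right)=\dots,\qquad
\mathcal N_j=-\frac{\mathcal N_0}{c^2}D_0s_j+\dots . \tag{8}
$$

This is a linear wave equation for $s_j$, with distinct characteristic speeds $\Omega_0\pm c/R$. It can be solved for as long as the solution of Eqs. (7) is smooth. For $t\le0$ we take the static, axisymmetric solution with $\mathcal N_j=0$.

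Equation (8) is also the solvability condition of the remaining elliptic equation for $\sigma_j$, which closes the recursion. The series is unique up to a constant phase. Equations (5) and (6) are invariant under $(\epsilon,x)\to(-\epsilon,-x)$, so $\mathcal N_j=0$ for odd $j$.

The series approximates the true solution in the following sense. *Suppose that, for $0\le t\le t_*$, Eqs. (7) have a smooth solution with $\mathcal N_0>0$, and that $\psi$ is a smooth solution of Eq. (2). Then, for every $\ell$ and all sufficiently small $\epsilon$,*

$$
\Big\||\psi|^2-\sum_{j=0}^{\ell}\epsilon^j\varrho_j\Big\|_{L^2(\Sigma\times S^1)}\le C_\ell\,\epsilon^{\ell+1},\qquad 0\le t\le t_*, \tag{9}
$$

*with $C_\ell$ independent of $\epsilon$.*

The proof is given in the Appendix. In particular, the angular density is $\mathcal N_0+\epsilon^2\mathcal N_2+O(\epsilon^4)$. The first hypothesis allows waves of finite amplitude until they break, and it holds for any ramp if $\delta V$ is small enough. The second is the usual assumption that the GP solution is regular, which we do not prove. In laboratory units the interval has length $t_*/\epsilon$, so it can contain any fixed number of phonon periods.

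### B. The effective action

Equations (5) and (6) follow from the Lagrangian density

$$
-\varrho\left[S_t+\frac{S_\theta^2}{2r^2}+\frac{\epsilon^2}{2}|\nabla\sigma|^2+\mathcal U\right]-\frac12|\nabla A|^2-\frac{\epsilon^2A_\theta^2}{2r^2}-\frac{g\varrho^2}{2r}. \tag{10}
$$

At fixed $\mathcal N$ and $s$, the equations for $\sigma$ and for the transverse profile have a unique solution order by order. Inserting it into the action gives an equivalent variational problem for $\mathcal N$ and $s$. Because the action is stationary, its second-order term requires only $\sigma$ to order zero and the profile to order one.

In this subsection $\phi$ is evaluated at $n=\mathcal N/R$, and

$$
\Omega=s_\theta/R^2,\qquad u=R\Omega,\qquad D=\partial_t+\Omega\partial_\theta,\qquad a=\ddot R-u^2/R .
$$

There are three contributions of order $\epsilon^2$.

*Transverse flow.* After an integration by parts, the terms containing $\sigma$ are $\epsilon^2\int\{\sigma[\varrho_t+\partial_\theta(\varrho\Omega)]-\frac12\varrho|\nabla\sigma|^2\}d^2y$. With $\varrho=R\phi^2$, the square bracket equals $R(n\partial_n\phi^2-\phi^2)D\ln n$ plus a multiple of $\phi^2$. That multiple drops out because $\langle\sigma\rangle=0$. The stationary point is $\sigma=q\,D\ln n$, and the contribution is $\frac12\epsilon^2RB(D\ln n)^2$, where

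$$
-\nabla\cdot(\phi^2\nabla q)=n\partial_n\phi^2-\phi^2,\qquad B(n)=\int\phi^2|\nabla q|^2d^2y . \tag{11}
$$

*Azimuthal quantum pressure.* The term in $A_\theta^2$ gives $-\epsilon^2\mathcal N\kappa(\partial_\theta\ln n)^2/2R^2$, with

$$
\kappa(n)=n\,(\partial_n\phi,\partial_n\phi). \tag{12}
$$

*Curvature and acceleration.* We put $A=\sqrt R(\phi+\epsilon f_1+\dots)$ and expand $1/r$ and $1/r^2$. The first-order energy vanishes by parity. The second-order energy per unit length is

$$
(f_1,Lf_1)+2\Big(f_1,\,ax\phi-\frac{gx\phi^3}{R}\Big)+\frac1{R^2}\int\left[\Big(\frac32u^2x^2-\frac18\Big)\phi^2+\frac g2x^2\phi^4\right]d^2y .
$$

We substitute $f_1=x\phi/2R+f$ and use $L(x\phi)=2gx\phi^3-\phi_x$ and $(x\phi,\phi_x)=-n/2$. The terms in $\int x^2\phi^4$ cancel, as do the terms $\pm n/8R^2$. What remains is

$$
(f,Lf)+2(f,F)+n\langle x^2\rangle\left(\frac{\ddot R}{R}+\frac{u^2}{2R^2}\right),\qquad F=ax\phi-\frac{\phi_x}{2R}.
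$$

The minimum lies at $f=-L^{-1}F$, which is odd in $x$ and so preserves the normalization. The resulting energy per atom is

$$
e_2=X\left(\frac{\ddot R}{R}+\frac{u^2}{2R^2}\right)-\frac12Pa^2+\frac{Qa}{R}-\frac{Z}{R^2}, \tag{13}
$$

where

$$
X=\langle x^2\rangle,\quad P=\frac2n(x\phi,L^{-1}x\phi),\quad Q=\frac1n(x\phi,L^{-1}\phi_x),\quad Z=\frac1{4n}(\phi_x,L^{-1}\phi_x). \tag{14}
$$

Let $e(n)$ be the energy per atom of the state $\phi$, so that $d(ne)/dn=\mu$. Collecting the three contributions, we obtain

$$
\mathcal L=-\mathcal N\left[s_t+\frac{u^2}{2}+\delta V+e(n)\right]
+\epsilon^2\left[\frac{RB}{2}(D\ln n)^2-\frac{\mathcal N\kappa}{2R^2}(\partial_\theta\ln n)^2-\mathcal Ne_2\right]+O(\epsilon^4). \tag{15}
$$

The third-order term vanishes by the symmetry noted above. Solved perturbatively, the Euler-Lagrange equations of Eq. (15) give $\mathcal N_0$ and $\mathcal N_2$. By Eq. (9), they reproduce the three-dimensional angular density with error $O(\epsilon^4)$.

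### C. Characterization of the expanding condensate

i) The displacement of the condensate from the trap center follows from $f_1$:

$$
\langle x\rangle_\psi=\epsilon\left[\frac{X+Q}{R}-Pa\right]+O(\epsilon^2). \tag{16}
$$

The first term is an outward shift caused by the curvature. The second is the response to the inertial and centrifugal forces, with $P$ the radial polarizability.

ii) For $\delta V=0$ the angular density is constant. Every coefficient of the profile then depends only on $R$ and its derivatives at the same time. A smooth ramp therefore leaves no radial oscillation at any finite order in $\epsilon$.

iii) For $\delta V=0$, Eqs. (7) can be written as

$$
\left(\partial_t+\frac{u\pm c}{R}\partial_\theta\right)\left(u\pm\int\frac{c\,dn}{n}\right)=-H\,(u\pm c). \tag{17}
$$

This is the finite-amplitude form of the Hubble friction: each Riemann invariant changes at a rate equal to $-H$ times its own characteristic velocity.

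## IV. THE DYNAMICS OF THE AZIMUTHAL MODES

We now take $\delta V=v_m(t)\cos m\theta$ with a fixed $m\ge1$, and write $\mathcal N=\bar{\mathcal N}(1+\Delta\cos m\theta)$ and $s=\bar s(t)+\chi\cos m\theta$. All coefficients are evaluated at the background density $n=\bar{\mathcal N}/R$. In this section, primes denote derivatives with respect to $n$.

For a general density contrast $\delta$, one has $D\ln n=-H+\delta_t-\delta\,\delta_t+\Omega\,\delta_\theta$ through second order. The quadratic part of Eq. (15), integrated over $\theta$ and divided by $\pi\bar{\mathcal N}$, is then

$$
\begin{aligned}
\mathcal L_m={}&\chi\dot\Delta-\frac{m^2}{2R^2}(1+\epsilon^2\lambda)\chi^2-v_m\Delta
-\frac12\left[c^2+\epsilon^2\Big(\frac{m^2\kappa}{R^2}+nY''\Big)\right]\Delta^2\\
&+\epsilon^2\left[\frac{B}{2n}\dot\Delta^2+\frac{HB}{n}\Delta\Big(\dot\Delta-\frac{m^2\chi}{R^2}\Big)-HB'\Delta\dot\Delta+\frac n4B''H^2\Delta^2\right].
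\end{aligned} \tag{18}
$$

Here $\lambda$ is the coefficient of $u^2/2$ in $e_2$, and $Y$ is the value of $ne_2$ at $u=0$:

$$
\lambda=\frac{X-2Q}{R^2}+\frac{2P\ddot R}{R},\qquad
Y=n\left[(X+Q)\frac{\ddot R}{R}-\frac12P\ddot R^2-\frac Z{R^2}\right]. \tag{19}
$$

The equation for $\chi$ is algebraic and gives $\chi=R^2\dot\Delta/m^2+O(\epsilon^2)$. On substitution, the term proportional to $HB/n$ vanishes to the order kept. Since $\dot n=-Hn$, the term $-HB'\Delta\dot\Delta$ equals $\frac12(\dot HB'-nH^2B'')\Delta^2$ up to a total derivative. We arrive at

$$
\frac{d}{dt}\big(I\dot\Delta\big)+K\Delta=-v_m, \tag{20}
$$

with inertia and stiffness

$$
I=\frac{R^2}{m^2}+\epsilon^2\left[\frac Bn-\frac{X-2Q+2PR\ddot R}{m^2}\right], \tag{21}
$$

$$
K=c^2+\epsilon^2\left[\frac{m^2\kappa}{R^2}+nY''-B'\dot H+\frac n2B''H^2\right]. \tag{22}
$$

Equations (20)–(22) are our central result. Their coefficients require only the static two-dimensional problem (3) and linear problems on the same cross section.

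Their accuracy follows from Eq. (9). The series coefficients depend smoothly on the amplitude of $v_m$, and the constants $C_\ell$ are uniform for small amplitudes. The rotation $\theta\to\theta+\pi/m$ shows that $\Delta$ is odd in that amplitude. For an amplitude $\epsilon^2$, or any higher power, Eq. (20) thus gives the $m$th Fourier component of the GP density with an error $O(\epsilon^4)$ relative to the amplitude.

The coefficients have closed forms for a harmonic trap with frequencies $\omega_r$ and $\omega_z$ in the TF approximation. In that approximation, $g\phi^2=\mu-U$, $L=2g\phi^2$, and $n\propto\mu^2$. The quantum-pressure terms $\kappa$, $Q$, and $Z$ are dropped, and Eq. (11) is solved by $\nabla q=y/4$. With $w_{r,z}^2=2\mu/\omega_{r,z}^2$,

$$
c^2=\frac\mu2,\qquad X=\frac{w_r^2}{6},\qquad P=\frac1{\omega_r^2},\qquad \frac Bn=\frac{w_r^2+w_z^2}{96}.
$$

Both $nX$ and $B$ scale as $n^{3/2}$. Setting $\epsilon=1$, we find

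$$
I=\frac{R^2}{m^2}\left[1-\frac{w_r^2}{6R^2}-\frac{2\ddot R}{\omega_r^2R}\right]+\frac{w_r^2+w_z^2}{96}, \tag{23}
$$

$$
K=\frac\mu2\left[1+\frac{\ddot R}{2\omega_r^2R}+\frac{\omega_r^{-2}+\omega_z^{-2}}{64}\big(H^2-4\dot H\big)\right]. \tag{24}
$$

These two formulas carry the usual error of the TF approximation. We do not claim that Eq. (9) is uniform in that limit.

The scaling solution of Ref. [3] provides an independent check of Eq. (24). There, the density is proportional to $\Pi=R_0/(r_c\sigma_r\sigma_z)$, where $R_0$ is the initial radius, $r_c\simeq R-\ddot R/\omega_r^2$, and the width factors obey $\sigma_i^2+\sigma_i\ddot\sigma_i/\omega_i^2=\Pi$. Iterating once from $\sigma_i\propto R^{-1/4}$, for which $\ddot\sigma_i/\sigma_i=(H^2-4\dot H)/16$, gives $\Pi=(R_0/R)^{1/2}$ times the bracket in Eq. (24).

## V. CHARACTERIZATION OF THE REDSHIFT AND THE HUBBLE FRICTION

The momentum $p=I\dot\Delta$ coincides with the phase amplitude $\chi$ at leading order. Once $v_m$ is switched off, Eq. (20) gives

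$$
\ddot p+\Gamma_H\dot p+\omega_m^2p=0,\qquad \omega_m^2=\frac KI,\qquad \Gamma_H=-\frac{\dot K}{K}. \tag{25}
$$

Both coefficients are now known through second order.

### A. The time-dependent frequency

At leading order, $\omega_m=mc/R$. For a harmonic trap in the TF regime, $c^2=\mu/2$, as in Refs. [4,15]. The ansatz of Ref. [3] keeps the transverse profile rigid during the oscillation and gives $g\langle\phi^2\rangle=2\mu/3$ instead. It overestimates the frequency by the factor $\sqrt{4/3}$.

The term of $\omega_m^2$ that is quartic in $m$ is

$$
\epsilon^2\frac{m^4}{R^4}\left(\kappa-\frac{c^2B}{n}\right). \tag{26}
$$

As $n\to0$, the bracket tends to the Bogoliubov value $1/4$, which is the superluminal correction used in Ref. [3]. In the TF regime, the transverse inertia dominates and the sign is reversed. For $w_r=w_z=w$, the relative correction to $\omega_m^2$ is then $-m^2w^2/48R^2$, in agreement with Refs. [4,15]. Equation (26) holds throughout the crossover between these limits.

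### B. The effective friction term

At leading order, $K=c^2(\bar{\mathcal N}/R)$. Hence $\Gamma_H=\gamma_HH$, with

$$
\gamma_H=\frac{d\ln c^2}{d\ln n}=1-\frac{n\,\partial_\mu^2n}{(\partial_\mu n)^2}. \tag{27}
$$

The same derivative is the local redshift exponent $\alpha$. The relation $\gamma_H=\alpha$ of Ref. [4] therefore holds for every trap and density, and corrections to the TF equation of state cannot violate it.

*Upper bound.* Differentiating Eq. (3) twice gives $L\,\partial_\mu^2\phi=2\phi h-6g\phi^3h^2$. Using $L^{-1}\phi=\phi h$, we obtain

$$
\partial_\mu^2n=2(\phi h,\phi h)+2(\phi,\partial_\mu^2\phi)=6\int\phi^2h^2\,(1-2g\phi^2h)\,d^2y .
$$

The equation $L(\phi h)=\phi$ can be written as $\phi^2(1-2g\phi^2h)=-\frac12\nabla\cdot(\phi^2\nabla h)$. An integration by parts then gives $\partial_\mu^2n=6\int\phi^2h|\nabla h|^2d^2y$, so that

$$
\gamma_H=1-\frac32\,\frac{\langle h|\nabla h|^2\rangle}{\langle h\rangle^2}<1 . \tag{28}
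$$

The inequality is strict because $h$ is positive and not constant. Indeed, a constant $h$ would require a constant $\phi$. The bound is approached as $n\to0$, where $\mu$ becomes linear in $n$. The value $\gamma_H=1$ used in Ref. [2] is thus the least upper bound on the friction coefficient, with the transverse quantum pressure fully included.

*Lower bound.* Let $\Sigma$ and $U$ be convex. We extend the splitting argument of Refs. [16,17] by treating $\mu$ as an additional variable. The state $\phi$ is the long-time limit [14] of the Dirichlet flow

$$
\partial_\tau f=\tfrac12\nabla^2f+(\mu-U)f-gf^3,\qquad f|_{\tau=0}=1\ \text{on }\Sigma .
$$

By the Trotter formula, this flow is a limit of compositions of three steps. Each step preserves the joint log-concavity of $f$ in $(y,\mu)$:

i) The Dirichlet heat flow on a convex set does so by Prékopa's theorem, which states that marginals of log-concave functions are log-concave [16].

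ii) The multiplier $e^{\tau(\mu-U)}$ is itself log-concave.

iii) The cubic term maps $\zeta=-\ln f$ to $\frac12\ln(e^{2\zeta}+2g\tau)$, an increasing convex function of $\zeta$.

Therefore $\phi^2$ is jointly log-concave, and its marginal $n(\mu)$ is log-concave. With Eq. (27), this proves

$$
0\le\gamma_H<1\qquad\text{for every convex trap and every density.} \tag{29}
$$

The lower bound improves in the TF approximation. There, $gn$ is the volume of the convex body $\{(y,E):U(y)\le E\le\mu\}$. The Brunn-Minkowski inequality makes $n^{1/3}$ concave in $\mu$, so $\gamma_H\ge1/3$, with equality for a conical trap. We have not proved this stronger bound beyond the TF regime.

*Second order.* The correction to $\Gamma_H$ follows from Eq. (22). For the harmonic TF ring,

$$
\Gamma_H=\frac H2-\frac{d}{dt}\left[\frac{\ddot R}{2\omega_r^2R}+\frac{\omega_r^{-2}+\omega_z^{-2}}{64}\big(H^2-4\dot H\big)\right]. \tag{30}
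$$

The friction is no longer proportional to $H$. In an anharmonic trap, $P$ depends on $n$, and $K$ acquires an additional term quadratic in $\ddot R$.

## VI. ANALYSIS OF THE ROLE OF THICKNESS AND MODE MIXING IN THE EXPERIMENT

### A. The determinant of the transfer matrix

Let the trap be at rest around the times $t_i$ and $t_f$, with radii $R_i$ and $R_f$, and let $v_m=0$ throughout. Denote by $\mathsf T$ the matrix that maps $(\Delta,\dot\Delta)$ at $t_i$ to its value at $t_f$. For two solutions of Eq. (20), $I(\Delta_1\dot\Delta_2-\Delta_2\dot\Delta_1)$ is constant. Thus $\det\mathsf T=I(t_i)/I(t_f)$, and Eq. (21) gives

$$
\mathcal J\equiv\frac{R_f^2}{R_i^2}\det\mathsf T=1-\epsilon^2\left(\frac{\Lambda_i}{R_i^2}-\frac{\Lambda_f}{R_f^2}\right)+O(\epsilon^4),\qquad
\Lambda=X-2Q-\frac{m^2B}{n}. \tag{31}
$$

All terms containing derivatives of $R$ have dropped out.

This independence of the ramp holds at every order. In the linearized recursion, Eq. (8) is a second-order ordinary differential equation for each $m$. The formal solutions therefore form a two-parameter family, which can be labeled by $(\Delta,\dot\Delta)$ at any given time. At that time, the perturbations $\delta\varrho$ and $\delta S$ are linear in these labels. Their coefficients depend only on $R$ and its derivatives at the same time.

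The linearized GP dynamics is Hamiltonian, so it conserves $\int(\delta\varrho_1\delta S_2-\delta\varrho_2\delta S_1)\,d^2y\,d\theta$. On a two-parameter family, this antisymmetric form must equal $\tilde I(R,\dot R,\dots)(\Delta_1\dot\Delta_2-\Delta_2\dot\Delta_1)$ for some local function $\tilde I$. Consequently, $\det\mathsf T=\tilde I(R_i,0,\dots)/\tilde I(R_f,0,\dots)$. The ramp-induced mixing with transverse modes changes $\mathcal J$ by less than any power of $\epsilon$.

### B. Comparison with the measurements

In Ref. [6], the $m=1$ data were fitted to a damped oscillator for $\chi$, with friction $\gamma_HH$, frequency proportional to $R^{-1-\alpha/2}$, and $\Delta\propto R^\alpha\dot\chi$. We divide out the phenomenological dissipation included in that fit. The Wronskian of $\chi$ then scales as $R^{-\gamma_H}$. With the trap at rest, the map from $(\chi,\dot\chi)$ to $(\Delta,\dot\Delta)$ has a determinant proportional to $R^{2\alpha}\omega_m^2\propto R^{\alpha-2}$. The fitted model therefore has

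$$
\mathcal J_{\rm fit}=(R_f/R_i)^{\alpha-\gamma_H}. \tag{32}
$$

The radii were $11.9\ \mu$m and $38.4\ \mu$m, the trap was close to harmonic, and the quoted radial width is about $5\ \mu$m. To overestimate the thickness effect, we take that whole width as the TF half-width $w_r$ at the smaller radius. The TF form of Eq. (31) has $\Lambda=w_r^2/6-(w_r^2+w_z^2)/96$, with $w_z<w_r$. Hence $0<\Lambda/R^2<0.03$ at the smaller radius. Because $\Lambda/R^2\propto R^{-5/2}$, it is about twenty times smaller at the larger one.

Treating the quoted uncertainties as independent, we obtain:

| Ramp | $\mathcal J_{\rm fit}$ from Ref. [6] | $\mathcal J$ from Eq. (31) |
|---|---|---|
| Expansion | $1.25(6)$ | between $0.97$ and $1$ |
| Contraction | $0.83(4)$ | between $1$ and $1.03$ |

In both cases, the calculated deviation from unity is at least five times too small and has the opposite sign. To the order calculated, neither the thickness nor the mixing with radial modes accounts for the fitted difference between $\gamma_H$ and $\alpha$.

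Of the three causes proposed in Ref. [6], this leaves the amplitude. Equation (17) indicates when it matters. In a weak traveling wave, the characteristic velocity changes by $(1+\gamma_H/2)\,c\,\delta n/n$. A standing wave of contrast $\Delta_0$ consists of two such waves of contrast $\Delta_0/2$. The usual estimate of the breaking time in a static ring is then

$$
\omega_mt_b\simeq\frac{2}{(1+\gamma_H/2)\,\Delta_0}. \tag{33}
$$

For $\gamma_H=1/2$, a contrast above about $0.25$ leads to breaking within one period. A linear oscillator with a constant quality factor would then be an unreliable fitting model. We have not shown that this effect produces the measured values.

## VII. CONCLUDING REMARKS

The redshift and the Hubble friction of a ring condensate are determined by the inertia and the stiffness in Eqs. (21) and (22). These expressions extend the results of Refs. [3,4] to arbitrary densities and symmetric traps. They contain all second-order effects of curvature, acceleration, quantum pressure, and transverse motion. The underlying action, Eq. (15), also describes finite amplitudes and has a proved error bound for smooth flows.

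Two consequences do not depend on the details of the setup. The leading friction coefficient obeys Eq. (29) in any convex trap, and the determinant of the transfer matrix depends only on the end points of the ramp. The second can be tested by running one ramp with two initial phases of a weak phonon. The value of $\mathcal J$ should approach Eq. (31) as the amplitude is reduced.

The expansion does not cover ramps as fast as the transverse oscillations, for which the scaling solution of Ref. [3] remains the appropriate description of a harmonic TF background. It also stops at wave breaking, and it leaves out thermal damping and azimuthal roughness of the trap. A quantitative account of the anomaly in Ref. [6] will have to include at least one effect outside the linear, axisymmetric mean-field theory, or revisit the detection and fitting procedure.

## APPENDIX: PROOF OF THE ERROR ESTIMATE

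*Regularity of the series.* By Hopf's lemma, $\phi$ has a simple zero on $\partial\Sigma$. Any smooth function vanishing there is therefore $\phi$ times a smooth function.

Each of $h$, $\beta_j$, and $\sigma_j$ solves an equation of the form $L(\phi b)=\phi F$ or $(L-2g\phi^2)(\phi b)=\phi F$. If $F$ is smooth, elliptic regularity makes $b$ smooth up to the boundary. The equation itself then shows that $\nabla\phi\cdot\nabla b/\phi$ is smooth. Apart from derivatives of $\ln\phi$ in $t$ and $\theta$, which are smooth because $h$ is, and $\nabla^2\phi/\phi$, which is smooth by Eq. (3), these are the only quotients by $\phi$ in Eq. (6) and in Eq. (5) divided by $\varrho$. By induction, all sources in the recursion are smooth.

We truncate the series for $\ln A$, $s$, and $\sigma$ at order $\ell$, and call the result $\Phi=Ae^{iS/\epsilon}$, with $\varrho=A^2$. We multiply $A$ by a constant $1+O(\epsilon^{\ell+1})$ so that $\Phi$ and $\psi$ have the same norm at $t=0$. The left-hand sides of Eqs. (5) and (6) then equal $\varrho G$ and $W$. The residuals $G$ and $W$, and their first derivatives, are uniformly $O(\epsilon^{\ell+1})$.

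*Equation for the quotient.* Define $\eta=\psi/\Phi$, which is smooth up to the boundary, and

$$
\tilde\nabla=\Big(\partial_x,\partial_z,\frac\epsilon r\partial_\theta\Big),\qquad D_v=\partial_t+v^i\partial_i,\qquad (v^x,v^z,v^\theta)=\Big(\partial_x\sigma,\partial_z\sigma,\frac{S_\theta}{r^2}\Big).
$$

Substituting $\psi=\Phi\eta$ into Eq. (2) gives

$$
D_v\eta=-\frac i\epsilon\mathcal Y-\xi\eta,\qquad
\mathcal Y=-\frac{\tilde\nabla\cdot(\varrho\tilde\nabla\eta)}{2\varrho}+\frac{g\varrho}{r}(|\eta|^2-1)\eta,\qquad \xi=\frac G2+\frac{iW}{\epsilon}. \tag{A1}
$$

We measure the error by

$$
\mathcal E=\int\varrho\left[\frac12|\tilde\nabla\eta|^2+\frac{g\varrho}{2r}(|\eta|^2-1)^2\right], \tag{A2}
$$

where the integrals in this Appendix run over $y$ and $\theta$. The second term controls $\||\psi|^2-\varrho\|_{L^2}^2$. No boundary terms arise below, since $\varrho$ vanishes on $\partial\Sigma$.

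*Growth of the error.* For any smooth $f$, the continuity equation gives $\frac{d}{dt}\int\varrho f=\int\varrho(D_vf+Gf)$. We apply this to Eq. (A2). Below, $C$ denotes constants independent of $\epsilon$.

The term containing $G$ is bounded by $C\mathcal E$. So is the term containing

$$
D_v(\varrho/r)=(\varrho/r)\left(G-\partial_iv^i-D_vr/r\right).
$$

The commutator $[D_v,\tilde\nabla]$ is a linear combination of the components of $\tilde\nabla$. Its only coefficient with a negative power of $\epsilon$ is $r\nabla v^\theta/\epsilon$. This is bounded, because $v^\theta$ depends on $y$ only through $\epsilon x$ and $\epsilon^2\sigma$. The commutator thus also contributes at most $C\mathcal E$.

The remaining terms add up to $2\,\mathrm{Re}\int\varrho\,\mathcal Y^*D_v\eta$. By Eq. (A1), the part containing $|\mathcal Y|^2/\epsilon$ is purely imaginary and drops out. An integration by parts turns the rest into

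$$
-\int\varrho\left[\frac G2|\tilde\nabla\eta|^2+\mathrm{Re}\big(\eta\,\tilde\nabla\xi\cdot\tilde\nabla\eta^*\big)\right]
-\int\frac{gG\varrho^2}{r}\left[(|\eta|^2-1)^2+(|\eta|^2-1)\right].
$$

Here $\tilde\nabla\xi=O(\epsilon^\ell)$, and $\int\varrho|\eta|^2=2\pi\bar{\mathcal N}$ is conserved. The Cauchy-Schwarz inequality gives

$$
\dot{\mathcal E}\le C\left(\mathcal E+\epsilon^\ell\sqrt{\mathcal E}\right). \tag{A3}
$$

*Initial value.* At $t=0$, $\Phi$ is real up to a constant phase, and $S_t=-\tilde\mu$ is a constant. Let $E_{\rm GP}$ be the energy functional of Eq. (2). Inserting $\psi=\Phi\eta$ and using Eq. (6) with its residual gives

$$
E_{\rm GP}[\psi]-E_{\rm GP}[\Phi]=\mathcal E+\int(\tilde\mu+W)(|\psi|^2-\varrho).
$$

The two norms are equal and $\psi$ is the ground state. The term in $\tilde\mu$ therefore vanishes, and the left-hand side is not positive. Hence $\mathcal E(0)\le C\epsilon^{\ell+1}\sqrt{\mathcal E(0)}$.

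Gronwall's inequality applied to Eq. (A3) now gives $\sqrt{\mathcal E(t)}\le C\epsilon^\ell$ on $[0,t_*]$. Using this bound with $\ell+1$ in place of $\ell$, and discarding the terms of $\varrho$ beyond order $\ell$, proves Eq. (9).
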